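\documentclass[12pt]{article}
\usepackage[a4paper,total={16cm,24cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dca}{\textup{\textsc{dca}}}
\newcommand{\tm}{\textup{\textsc{tm}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of non-recursive trade-offs\\ for two-way machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapoutsis proved that, under mild conditions, the trade-off from a
stronger type of machines to a weaker one is non-recursive whenever the
stronger type can simulate unary two-way automata with one linearly
bounded counter. We give a short, self-contained proof of the full
theorem. Its central construction is a three-line loop that keeps
enlarging one integer and rejects on overflow. A variant of the loop
answers Kapoutsis's question about $2$-register automata.
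\end{abstract}

\section{Introduction}

Removing a resource from a machine may force its description to grow.
For the nondeterminism of a one-way finite automaton, the subset
construction of Rabin and Scott~\cite{RS} keeps the growth exponential.
For the pushdown store of a nondeterministic automaton with a regular
language, Meyer and Fischer~\cite{MF} found that no computable function
bounds it: the trade-off is \emph{non-recursive}.

Hartmanis~\cite{H80,H83} gave a general method for results of the second
kind. A computable bound leaves only finitely many candidates for an
equivalent weaker machine, and one can hope to refute them all. Hartmanis
and Baker~\cite{HB} connected such trade-offs to separations of
complexity classes. Later, Kapoutsis~\cite{K04} and Kutrib~\cite{Ku}
studied the trade-offs within hierarchies of two-way automata. Further
general criteria, based on closure properties, are in~\cite{GHK}.

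\subsection{This study}

Our subject is the main theorem of Kapoutsis~\cite{K05}. Omitting some
effectiveness conditions, it says:
\begin{quote}\itshape
Let machines of one type be able to simulate unary two-way deterministic
finite automata with a linearly bounded counter. If one of them has no
equivalent of a second type, then the trade-off from the first type to
the second is non-recursive.
\end{quote}
For instance, the theorem turns Monien's separation of $k+1$ from $k$
two-way heads~\cite{Mo} into a non-recursive trade-off.

The difficulty is to encode the halting problem in a two-counter
automaton that does three things at once. It must always halt, keep its
counters at most its input~$n$, and accept either no input or exactly
those from some point on. The proof in~\cite{K05} makes sure in advance
that its simulation fits below~$n$. It builds a Turing machine that
searches through padded computation histories, simulates that machine
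with three counters on an input of length about $\log_5\log_{30}n$, and
simulates the three counters with two. This takes subroutines for powers
and logarithms, and an analysis showing that the simulation never
overflows.

We let the simulation overflow. Our automaton runs one computation, the
same for all~$n$, on an integer that grows at every simulated step. It
rejects when the integer no longer fits. All three requirements follow
from this, and the histories, padding, logarithms and size estimates
are not needed.

The ingredients have earlier sources. The encodings of a tape by two
integers and of several counters by prime exponents are classical,
from Wang~\cite{W} and Minsky~\cite{M61,M67}, and~\cite{K05} uses them
too. An extra prime that makes the code increase appears in
Dudenhefner's work on semi-unification~\cite[Section~3]{D}, which also
points to earlier related constructions. De Biasi and
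Yakary{\i}lmaz~\cite{DY} reject on overflow in Minsky-style simulations
by unary two-way automata, although their automata may loop and require
inputs of a special form. The step from counter automata to trade-offs is
Hartmanis's argument, as in~\cite{K05}. Our contribution is to see that
an increasing code, cut off by the input, does the work of the whole
construction in~\cite{K05}.

\subsection{Outline}

Section~\ref{sec:prelim} gives the definitions and states the one lemma
we need. Section~\ref{sec:main} derives the theorem from it.
Section~\ref{sec:prog} describes a counter operation, and
Section~\ref{sec:lemma} uses it to prove the lemma. The only fact we take
without proof is the unrecognizability of non-halting for Turing
machines~\cite{HU}. Section~\ref{sec:reg}, which the theorem does not
depend on, settles the question left open in~\cite{K05}.

\section{Preliminaries}\label{sec:prelim}

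The framework is that of~\cite{K05}. Alphabets are finite. A property is
\emph{recognizable} if some Turing machine (\tm) accepts the instances
that have it, and rejects or loops on the others.

\subsection{Descriptional systems}

A \emph{descriptional system} over alphabets $\Sigma,\Gamma$ is a set
$D\subseteq\Sigma^*$ of \emph{names}, where each name $d$ has a language
$(d)\subseteq\Gamma^*$ and a positive integer size~$|d|$. Names with the
same language are \emph{equivalent}. The system is \emph{decidable} if
some always halting \tm\ $U_D$, given $d\in D$ and $w\in\Gamma^*$,
accepts exactly when $w\in(d)$. Two systems are \emph{comparable} if they
share their alphabets and give each common name the same language and
size.

Let $D,E$ be comparable. A function $f$ \emph{bounds the trade-off from
$E$ to~$D$} if each $e\in E$ that has an equivalent in $D$ has one of size
at most $f(|e|)$. The trade-off is \emph{non-recursive} if no computable
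function bounds it. The effectiveness conditions of the theorem are these.
\begin{itemize}
\item[(H$_1$)] $D$ and $E$ are decidable.
\item[(H$_2$)] The size $|e|$ is computable from $e\in E$.
\item[(H$_3$)] From $s$ one can compute a finite list
  $Z_s\subseteq\Sigma^*$ such that
  \begin{itemize}
  \item[(i)] for $y\in Z_s$, the property $y\notin D$ is
    recognizable;\footnote{One recognizer serves all $s$, as in the proof
    in~\cite{K05}. It may be given $s$ along with~$y$.}
  \item[(ii)] the names in $Z_s\cap D$ describe the same languages as the
    names in $D$ of size at most~$s$.
  \end{itemize}
\end{itemize}

\subsection{Multi-counter automata}

A $\dca_2$ has a deterministic finite control and two counters, one
\emph{primary} and one \emph{secondary}, both initially~$0$. Its input is
an integer $n\ge0$, which serves as the capacity of the primary counter.
In each step, the state prescribes an increment or a decrement of one
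counter. A decrement at~$0$ fails, and so does an increment of the primary
counter at~$n$. All other operations succeed, and a failed one changes
nothing. The next state depends on the current state and on this outcome.

The automaton stops when it enters its final state, and so accepts, or
when it enters a rejecting state. For a description $z$ of a $\dca_2$, we
write $(z)$ for the set of accepted inputs. The automaton
\begin{itemize}
\item is \emph{terminating} if it stops on every input;
\item is \emph{bounded} if, on every input $n$, its secondary counter
  stays at most~$n$;
\item \emph{obeys the threshold} $l\in\{0,1,\dots,\infty\}$ if
  $(z)=\{n\mid n\ge l\}$.
\end{itemize}
From now on, every \tm\ $M$ comes with a fixed input, so that it simply
halts or loops.

\begin{lemma}\label{lem:main}
From a \tm\ $M$ one can compute a terminating, bounded $\dca_2$ that obeys
a threshold. The threshold is finite if and only if $M$ halts.
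\end{lemma}

\noindent
The proof is in Section~\ref{sec:lemma}.

\section{The main theorem}\label{sec:main}

\begin{theorem}[Kapoutsis~\cite{K05}]\label{thm:main}
Let $D,E$ be comparable descriptional systems that satisfy
\textup{(H$_1$)--(H$_3$)} and the following conditions.
\begin{itemize}
\item[\textup{(C$_1$)}] Some $e_0\in E$ is equivalent to no name in $D$.
\item[\textup{(C$_2$)}] From any description $z$ of a terminating, bounded
  $\dca_2$ that obeys a threshold, one can compute a name $e_z\in E$ with
  \[
    (e_z)=(e_0)\cup\{w\in\Gamma^*\mid \textup{length}(w)\in(z)\}.
  \]
\item[\textup{(C$_3$)}] Each co-finite subset of $\Gamma^*$ is the
  language of a name in $D$.
\end{itemize}
Then the trade-off from $E$ to $D$ is non-recursive.
\end{theorem}

\begin{proof}
Suppose a computable $f$ bounds the trade-off. Given a \tm\ $M$, compute a
description $z$ of the automaton of Lemma~\ref{lem:main}, then the name
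$e=e_z$, the number $s=f(|e|)$, and the list~$Z_s$. We claim that
\begin{equation}\label{eq:claim}
  M\text{ loops}\iff
  \text{no name in $Z_s\cap D$ is equivalent to $e$.}
\end{equation}
If $M$ loops, then $(z)$ is empty and $(e)=(e_0)$, so (C$_1$) applies. If
$M$ halts, then $(e)$ is co-finite. By (C$_3$), $e$ has an equivalent
in~$D$. It therefore has one of size at most~$s$, and by (H$_3$)(ii) one
in $Z_s\cap D$.

The right side of~\eqref{eq:claim} is recognizable. Take the strings
$y\in Z_s$ in turn. For each, run the recognizer of (H$_3$)(i) in parallel
with a search for a word $w$ on which $U_D(y,w)$ and $U_E(e,w)$ disagree,
and move on when either succeeds. If $y\notin D$, we do move on. If
$y\in D$, we move on exactly when $(y)\ne(e)$. So we reach the end of the
list exactly when the right side holds. This makes the looping of Turing
machines recognizable, a contradiction.
\end{proof}

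\section{Programming counters}\label{sec:prog}

We need one operation. Let $X,Y$ be distinct counters and $a,b$ positive
constants. To \emph{pour $X$ into $Y$ at rate $a/b$} is to do the
following:
\begin{quote}
decrement $X$ until a decrement fails; after every $b$-th successful
decrement, increment $Y$ $a$~times.
\end{quote}
Rate $a$ means rate $a/1$. Suppose that $X=x$ and $Y=0$ at the start, and
that no increment fails. Then $X$ falls to~$0$ while $Y$ rises to
$a\lfloor x/b\rfloor$. By counting the decrements, the finite control can
also learn $x$ modulo any constant.

\section{Proof of Lemma~\ref{lem:main}}\label{sec:lemma}

We pass from $M$ to a counter machine $P$ in the textbook way, and from
$P$ to the required automaton~$A$. Both constructions are effective.

\medskip\noindent\emph{The counter machine.}
$P$ steps like a $\dca_2$, but it has no input and has three counters
$R_2,R_3,R_5$, all initially~$0$ and of unlimited capacity. Take $M$ to
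have one two-way infinite tape, with symbols $0,\dots,b-1$, where $0$ is
the blank and $b\ge2$. The control of $P$ stores the state of $M$ and the
scanned symbol. The counters $R_2$ and $R_3$ store the tape to the left
and to the right of the head, as base-$b$ numerals whose lowest digits are
next to the head. Their initial values are loaded by a fixed sequence of
increments.

When $M$ writes $c$ and moves right, $P$ pours $R_2$ into $R_5$ at
rate~$b$, pours it back at rate~$1$, and adds~$c$ to $R_2$. It then pours
$R_3$ into $R_5$ at rate $1/b$ and back at rate~$1$. The remainder of this
division is the new scanned symbol. For a left move, $R_2$ and $R_3$
exchange roles. The machine $P$ halts, by entering its final state,
exactly if $M$ halts.

\medskip\noindent\emph{The increasing code.}
If $R_2,R_3,R_5$ hold $i,j,k$ after $t$ steps of $P$, let
\[
  x_t=2^i\,3^j\,5^k\,7^t .
\]
Thus $x_0=1$, and $R_p$ is nonzero exactly when $p\mid x_t$. If the next
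step of $P$ acts on $R_p$, then
\begin{equation}\label{eq:rate}
  \frac{x_{t+1}}{x_t}=
  \begin{cases}
    7p  & \text{for an increment,}\\
    7/p & \text{for a decrement with } p\mid x_t,\\
    7   & \text{for a decrement with } p\nmid x_t.
  \end{cases}
\end{equation}
This ratio and the next state of $P$ are determined by the current state
and $x_t\bmod30$. Since $p\le5$, the ratio exceeds~$1$, so
$x_0<x_1<x_2<\cdots$.

\medskip\noindent\emph{The automaton.}
$A$ has primary counter $U$ and secondary counter $V$, and keeps the state
of $P$ in its control. It \emph{rejects as soon as an increment of $U$
fails}. It begins by incrementing $U$ once, and then repeats the following
round.
\begin{enumerate}
\item If the state of $P$ is final, accept.
\item Pour $U$ into $V$ at rate $1$, counting modulo $30$.
\item Pour $V$ into $U$ at the rate given by~\eqref{eq:rate}, and update
  the state of $P$.
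\end{enumerate}

On input $n=0$, $A$ rejects at once. For $n\ge1$, we check by induction
that round $t=0,1,\dots$, if it is reached, starts with $U=x_t$, $V=0$,
and the state of $P$ after $t$ steps. This holds for $t=0$. If round $t$
does not accept, line~2 leaves $U=0$ and $V=x_t$. The denominator of the
rate in line~3 divides $x_t$, so that line tries to raise $U$ to exactly
$x_{t+1}$. If $x_{t+1}\le n$, it succeeds and round $t+1$ starts as
claimed. Otherwise $A$ rejects.

The three properties now follow.
\begin{itemize}
\item $A$ is \emph{bounded}, because $V$ never exceeds a value that $U$
  has held.
\item $A$ is \emph{terminating}, because each round is finite and the
  increasing sequence $x_t$ has at most $n$ terms that are at most~$n$.
\item $A$ \emph{obeys a threshold}. If $P$ halts after $T$ steps, then $A$
  accepts exactly the inputs $n\ge x_T$. If $P$ loops, $A$ accepts
  nothing.
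\end{itemize}
This proves Lemma~\ref{lem:main}, and with it Theorem~\ref{thm:main}.\qed

\section{Register automata}\label{sec:reg}

A \emph{$2$-register automaton} is defined like a $\dca_2$, except that
the input $n$ is the initial value of the primary counter and all
increments succeed. Kapoutsis~\cite[Section~6]{K05} asked whether
emptiness is unrecognizable for such automata when they are promised to be
terminating and bounded and to obey a threshold. It is.

Overflow can no longer stop the simulation, so we let a power of $37$
dividing the input pay for its steps. When the power is used up, we
restore the input and try the next smaller number. (Moving an exponent
from one prime to another is also used in~\cite{DY}, to record a head
position.)

\begin{proposition}\label{prop:reg}
From a \tm\ $M$ one can compute a terminating $2$-register automaton that
obeys a threshold and, on input $n$, keeps both counters at most~$n$. The
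threshold is finite if and only if $M$ halts.
\end{proposition}

\begin{proof}
Let $P$ and $x_t$ be as in Section~\ref{sec:lemma}. By pouring $U$ into
$V$ at rate~$1$ and back at a suitable rate, the automaton can find $U$
modulo a constant, or multiply $U$ by a constant $a/b$ when $b\mid U$.
Meanwhile neither counter exceeds the larger of the old and new values
of~$U$. Starting with $U=n$, it runs this program.
\begin{enumerate}
\item If $U=0$, reject. If one of $2,3,5,7$ divides $U$, go to line~4.
\item Put $P$ in its start state. While the state of $P$ is not final and
  $37\mid U$, find the ratio $\rho$ in~\eqref{eq:rate} with $U$ in place
  of $x_t$, multiply $U$ by $\rho/37$, and update the state. If the final
  state is reached, accept.
\item Remove all factors $2$, $3$ and $5$ from $U$. Then, while $7\mid U$,
  multiply $U$ by $37/7$.
\item Decrement $U$ and go to line~1.
\end{enumerate}
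Suppose line~2 is entered with $U=u=37^k m$, where $m$ is coprime to
$2\cdot3\cdot5\cdot7\cdot37$. After $t$ simulated steps we have
$U=37^{k-t}m\,x_t$. Indeed, this number is divisible by $p\in\{2,3,5\}$
exactly when $x_t$ is, so the right ratio is chosen each time. It is
divisible by $37$ exactly when $t<k$. Also, $U$ decreases with each
simulated step, since $\rho\le35$. Hence line~2 accepts if $P$ halts
within $k$ steps, and otherwise ends with $U=m\,x_k$. In the latter case,
line~3 lowers $U$ to $7^k m$ and raises it back to~$u$.

So the automaton tries $u=n,n-1,\dots,1$, with both counters at most~$n$,
and it terminates. If $P$ loops, no try succeeds. If $P$ halts after $T$
steps, the successful values of $u$ are the positive multiples of $37^T$
that are coprime to $210$. The least of them is $37^T$, which is therefore
the threshold.
\end{proof}

The language of this automaton is empty exactly when $M$ loops, which
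answers the question. Using Proposition~\ref{prop:reg} in place of
Lemma~\ref{lem:main} in Section~\ref{sec:main} also shows that
Theorem~\ref{thm:main} holds when (C$_2$) is assumed only for
terminating, threshold-obeying $2$-register automata that keep both
counters at most~$n$.

\section{Conclusion}

We proved the theorem of~\cite{K05} from Hartmanis's argument and one
change to Minsky's simulation. A factor $7$ in every step makes the code
increase, and the capacity of the primary counter then provides
termination, boundedness and the threshold together.

The automaton of Section~\ref{sec:lemma} even stops within $O(n)$ steps,
since round $t$ costs $O(x_t)$ steps and the codes grow by a factor of at
least $7/5$. The register automaton of Section~\ref{sec:reg} can take
quadratic time or more. We do not know whether Proposition~\ref{prop:reg}
holds with linear-time automata.

\end{document}
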